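\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dgr}{\mathrm{d}_{\mathrm{gr}}}
\newcommand{\dfpp}{\mathrm{d}_{\mathrm{fpp}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\title{First-passage percolation in random planar maps\\ via labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leh\'ericy proved that first-passage percolation distances on large uniform
quadrangulations and general planar maps are asymptotically proportional to graph
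distances, and that Tutte's bijection is asymptotically an isometry. We give a short
proof of these results which treats both classes of maps at once. The skeleton
decomposition is replaced by the branching property of the Cori--Vauquelin--Schaeffer
tree, cut where its labels first reach a given value.
\end{abstract}

\tableofcontents

\section{Introduction}

A planar map is a finite connected graph, possibly with loops and multiple edges, drawn
on the sphere without crossings and taken up to orientation-preserving homeomorphism. Our
maps are rooted: one oriented edge is singled out, and its origin is the root vertex. We
write $V(G)$ for the vertex set of a map $G$ and $\dgr^G$ for its graph distance. Let
$Q_n$ be uniform among quadrangulations with $n$ faces, and let $M_n$ be uniform among
all maps with $n$ edges. After multiplication of graph distances by $(9/8n)^{1/4}$, both
converge in distribution to the Brownian map, in the Gromov--Hausdorff sense. This is due
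to Le Gall \cite{LG13} and Miermont \cite{Mie} for $Q_n$, and to Bettinelli, Jacob and
Miermont \cite{BJM} for $M_n$.

Now give the edges of $G$ independent weights with a common law, supported on a compact
subset of $(0,\infty)$. The first-passage percolation distance $\dfpp^G(x,y)$ is the least
total weight of a path from $x$ to $y$. Curien and Le Gall \cite{CLG19} discovered that, in
large triangulations, it is close to a multiple of the graph distance. The three theorems
below are the main results of Leh\'ericy \cite{Leh}, and our purpose is to give them a
simpler proof.

\begin{theorem}\label{th1}
There are constants $\bc,\bc'\in(0,\infty)$, depending only on the law of the weights,
such that
\[
n^{-1/4}\max_{x,y\in V(Q_n)}\big|\dfpp^{Q_n}(x,y)-\bc\,\dgr^{Q_n}(x,y)\big|
\quad\text{and}\quad
n^{-1/4}\max_{x,y\in V(M_n)}\big|\dfpp^{M_n}(x,y)-\bc'\dgr^{M_n}(x,y)\big|
\]
tend to $0$ in probability as $n\to\infty$.
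\end{theorem}

The two models are linked by Tutte's bijection. Color the vertices of $Q_n$ properly in
black and white, the root vertex being white, and draw the diagonal between the two white
corners of each face. These diagonals form a map distributed as $M_n$.

\begin{theorem}\label{th2}
If $M_n$ is the image of $Q_n$ under Tutte's bijection, then
\[
n^{-1/4}\max_{x,y\in V(M_n)}\big|\dgr^{M_n}(x,y)-\dgr^{Q_n}(x,y)\big|\longrightarrow0
\quad\text{in probability.}
\]
\end{theorem}

Let $Q_\infty$ be the uniform infinite planar quadrangulation. Its image $M_\infty$ under
Tutte's construction is the uniform infinite planar map \cite{MN}. Write $V_r(G)$ for the
set of vertices of $G$ within graph distance $r$ of the root vertex.

\begin{theorem}\label{th3}
With the constants of Theorem \ref{th1}, each of
\[
\max_{V_r(Q_\infty)^2}\big|\dfpp^{Q_\infty}-\bc\,\dgr^{Q_\infty}\big|,\qquad
\max_{V_r(M_\infty)^2}\big|\dfpp^{M_\infty}-\bc'\dgr^{M_\infty}\big|,\qquad
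\max_{V_r(M_\infty)^2}\big|\dgr^{M_\infty}-\dgr^{Q_\infty}\big|,
\]
divided by $r$, tends to $0$ in probability as $r\to\infty$.
\end{theorem}

The proofs in \cite{CLG19,Leh}, and later adaptations such as \cite{Stu}, rest on Krikun's
skeleton decomposition \cite{Kri}. In \cite{Leh} this involves the enumeration of truncated
quadrangulations, a multiscale bound on horizontal distances inspired by \cite{CHN}, and
two successive transfers, from a half-plane model to $Q_\infty$ and then to $Q_n$. General
maps need a second round of estimates. We keep several ideas of \cite{CLG19,Leh}: the time
constant comes from point-to-line subadditivity, distances are added up over thin annuli,
coalescence of geodesics reduces many starting points to a few, and re-rooting leads to
arbitrary pairs of points. The short deductions in Section \ref{sec:end} also follow
\cite{Leh}. No result of these two papers is used, however.

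The simplification has three sources. First, our layers are cut directly out of the
labeled tree that encodes $Q_n$. They are independent by the branching property, and they
carry the diagonals as well as the edges of $Q_n$. Second, the upper bound comes from one
exponential moment inequality which holds for every perimeter. It gives an error
$O(\log n)$ for all pairs of vertices, and so supplies the continuity estimate needed for
Tutte's bijection. Third, no bound on horizontal distances has to be proved. A short path
running far along a layer would bring four well separated corners of the tree close
together, whereas a point of the Brownian map has at most three preimages on the contour.

Cutting a labeled tree at a first-passage level is a classical operation. It is the
discrete form of the special Markov property of the Brownian snake, which was applied to
hulls in \cite{CLG16}; see \cite{MD} for related discrete Markov properties. Pieces of maps
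bounded by chains of successors appear in \cite{BG,Die}.

Section \ref{sec:prelim} collects the known facts that we need and states a single theorem
covering both models. Section \ref{sec:forest} studies passage times in forests.
Section \ref{sec:finite} transfers the estimates to $Q_n$, and Section \ref{sec:end}
deduces Theorems \ref{th1}--\ref{th3}.

\section{Preliminaries}\label{sec:prelim}

After scaling, we may assume that the weights lie in $[1,\kappa]$. The letter $C$ denotes a
universal constant which may change from line to line.

\paragraph{Labeled trees.}
A labeled tree is a finite rooted plane tree $\tau$ with integer labels $\ell$ on its
vertices, equal to $0$ at the root and differing by at most $1$ along each edge. If $\tau$
has $|\tau|$ edges, its contour visits $2|\tau|+1$ corners, the first and last being at the
root. We write $v(a)$ for the vertex of a corner $a$, and $\ell(a)$ for its label. Let
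$\mu(\tau)=\frac12 12^{-|\tau|}$. This is the law of the critical Galton--Watson tree with
offspring distribution $(2^{-j-1})_{j\ge0}$ and independent uniform label increments in
$\{-1,0,1\}$. We use three standard facts.
\begin{itemize}
\item[(T1)] Given its past, the contour moves with probability $1/6$ to a new child whose
label is one less than the current label. By mirror symmetry, so does the reversed contour.
\item[(T2)] The probability $q_m(s)$ that $m$ independent trees have $s$ edges in total
equals $\frac mt\binom ts2^{-t}$, where $t=2s+m$. Hence
$q_m(s)\le C\min(m^{-2},ms^{-3/2})$ and $q_1(n)\ge n^{-3/2}/C$.
\item[(T3)] For $j\ge1$, $\mu(\min\ell\le-j)=\frac2{(j+1)(j+2)}\le 2j^{-2}$; see \cite{BDG}.
\end{itemize}

\paragraph{The Cori--Vauquelin--Schaeffer bijection.}
See \cite[Section 5]{LGM} for details. Under $\PP$, let $T$ have law
$\mu(\,\cdot\mid|T|=n)$. By (T2), for every event $A$,
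\begin{equation}\label{cond}
\PP(A)\le Cn^{3/2}\,\mu(A,\ |T|=n).
\end{equation}
Let $\rho$ be the root of $T$ and $H=-\min\ell$. Identify the first and last corners, and
read the $2n$ corners cyclically. The \emph{successor} $s(a)$ of a corner $a$ is the next
corner with label $\ell(a)-1$. If $\ell(a)=-H$, it is an extra vertex $\partial$ with label
$-H-1$. Join each corner to its successor by non-crossing arcs, erase the edges of $T$, and
root the result at the arc from the first corner, oriented by a fair coin. This map is
distributed as $Q_n$, and $\partial$ is uniform among its $n+2$ vertices. Writing
$d=\dgr^{Q_n}$, we have $d(u,\partial)=\ell(u)+H+1$, and $\rho$ is the end of the root edge
farther from $\partial$.

Before $T$ is erased, a contour step $a\to a+1$ borders a digon if the label decreases
($s(a)=a+1$), a triangle if it stays constant ($s(a)=s(a+1)$), and a quadrangle if it
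increases ($s(a)=s(s(a+1))$). Erasing an edge $e$ merges two triangles, or a digon and a
quadrangle, into a face $f_e$ of $Q_n$. We associate two corners $a_e,b_e$ with $e$.
\begin{itemize}
\item If the ends of $e$ have equal labels, they are the two corners from which the contour
crosses $e$.
\item Otherwise, $a_e\to b_e=a_e+1$ is the step along $e$ in which the label increases.
\end{itemize}
In both situations, the arcs from $a_e$ and $b_e$ are opposite sides of $f_e$.

\paragraph{Input from the Brownian map.}
The functions $(9/8n)^{1/4}d\big(v(\lfloor2ns\rfloor),v(\lfloor2nt\rfloor)\big)$ converge
in distribution, for the uniform norm, to a continuous random pseudo-metric $D(s,t)$ on
the circle $\mathbb R/\Z$ \cite{LG13,Mie}. Almost surely, every class of the relation
$\{D=0\}$ has at most three points; see \cite[Theorem 3.4]{LG07} and
\cite[Lemmas 3.1 and 3.2]{LGP}. We use this only through the next lemma.

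\begin{lemma}\label{lem:bm}
\begin{itemize}
\item[(i)] The sequence $n^{-1/4}\operatorname{diam}(Q_n)$ is tight.
\item[(ii)] For $\ve>0$ there is $\alpha>0$ such that, for large $n$, with probability at
least $1-\ve$, any two corners $a,b$ of $T$ at cyclic distance at most $\alpha n$ satisfy
$d(v(a),v(b))<\ve n^{1/4}$.
\item[(iii)] For $\ve,\alpha>0$ there is $\xi>0$ such that, for large $n$, with probability
at least $1-\ve$, no four corners at pairwise cyclic distance at least $\alpha n$ have
their vertices pairwise within $d$-distance $\xi n^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from the convergence and the continuity of $D$. For (iii),
minimize $\max_{i,j}D(s_i,s_j)$ over the compact set of quadruples at pairwise distance at
least $\alpha/2$. The minimum is a continuous functional of $D$ and is almost surely
positive.
\end{proof}

\paragraph{Both models at once.}
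Choose one of the two proper colorings of $Q_n$ by a fair coin. Thus the white vertices
are those whose label has a given parity. Let $w(a)$ be the white end of the arc from $a$,
that is, $v(a)$ if it is white and $v(s(a))$ otherwise. We consider two networks of
\emph{roads}. Each road has an independent weight and is \emph{carried} by a vertex of $T$.
\begin{itemize}
\item[(Q)] The roads are the edges of $Q_n$. The road from $v(a)$ to $v(s(a))$ is carried
by $v(a)$.
\item[(M)] The roads are the white diagonals. The diagonal of $f_e$ joins $w(a_e)$ to
$w(b_e)$, and is carried by the end of $e$ farther from $\rho$ in $T$.
\end{itemize}
In case (M) we also attach each black vertex to a uniformly chosen neighbor by a
\emph{dead end} of weight $1$. This does not change distances between white vertices. In
both cases we obtain a weighted distance $\delta$ on $V(Q_n)$. If $\Delta$ is the maximal
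degree of $Q_n$, then
\begin{equation}\label{crude}
\delta\le\kappa\Delta\, d,
\end{equation}
because in case (M) the diagonals of the faces around a black vertex form a closed path
through its neighbors.

\begin{theorem}\label{main}
In each of the cases (Q) and (M), there is a constant $c\in[\frac12,\infty)$ such that
$n^{-1/4}\max_{x,y\in V(Q_n)}|\delta(x,y)-c\,d(x,y)|\to0$ in probability.
\end{theorem}

The law of $Q_n$ is invariant under re-rooting at a uniform oriented edge, and $\delta$
does not depend on the root. For $x\ne y$, at least one of the $2n$ edges has $x$ as its
end farther from $y$. So, for any property of pairs that does not refer to the root,
\begin{equation}\label{reroot}
\EE\big[\#\{(x,y):x\neq y,\ (x,y)\text{ has the property}\}\big]
\le2n(n+2)\,\PP\big((\rho,\partial)\text{ has the property}\big).
\end{equation}

\section{Passage times in forests}\label{sec:forest}

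\subsection{Definition of the model}

From now on, $\mu$ also gives an independent weight to each corner in case (Q), and to each
vertex in case (M). These are the weights of the corresponding roads. In $T$, the weight
of the last corner, or of the root, is unused.

A \emph{forest} is a sequence $F=(\tau_i)_{i\in\Z}$ of weighted labeled trees, with roots
$o_i$. Under $\bP_\infty$, the trees are independent with law $\mu$. Under $\bP_N$, for
$1\le N<\infty$, the trees $\tau_0,\dots,\tau_{N-1}$ are independent with law $\mu$ and the
sequence is $N$-periodic.

List the $2|\tau_i|+1$ corners of the successive trees in a single sequence indexed by
$\Z$, the first corner of $\tau_0$ having index $0$. Define successors as before, and call
even labels white. The roads of $F$ are given by the rules (Q) and (M), with one addition:
\emph{in case (M), the root $o_i$ carries a road from $o_i$ to $o_{i+1}$}. A road is omitted
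if it requires a successor that does not exist, which happens only at the minimal label of
a periodic forest. A corner is the successor only of corners that come after the previous
corner with its label, so almost surely each vertex meets finitely many roads.

For $j\ge0$, let $\gamma^p_j$ be the vertex of the first corner with label $-j$ in
$\tau_p,\tau_{p+1},\dots$, when there is one. These are the iterated successors of the
first corner of $\tau_p$, and they form a set $\Gamma_p$. For even $h\ge0$, put
\begin{align*}
X^p_h&=\text{least weight of a path of roads from $o_p$ to $\gamma^p_h$},\\
Y^p_h&=\text{least weight of a path of roads from $o_p$ to a vertex with label $-h$}.
\end{align*}
Both are infinite if the label $-h$ does not occur. We omit $p$ when $p=0$. A road changes
the label by at most $2$, so $h/2\le Y_h\le X_h$.

A road is \emph{internal} to an interval $I\subset\Z$ if its carrier and both its ends lie
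in trees $\tau_i$ with $i\in I$. The internal roads are determined by $(\tau_i)_{i\in I}$.

\begin{lemma}\label{lem:barrier}
Let $p\in I=[i,j]$. A path from $o_p$ that uses a road not internal to $I$ meets $\Gamma_q$
for every $q\in(p,j]$, or meets $\Gamma_q$ for every $q\in[i,p]$.
\end{lemma}

\begin{proof}
Say that a vertex is left of $q$ if it belongs to a tree of index less than $q$, and right
of $q$ otherwise. A road carried right of $q$ has both ends right of $q$. If a road carried
left of $q$ has an end right of $q$, this end is in $\Gamma_q$. Indeed, it is either $o_q$
or the vertex of the successor of a corner left of $q$, and such a successor is the first
corner with its label in $\tau_q,\tau_{q+1},\dots$

A non-internal road has an end right of $j+1$ or is carried left of $i$. In the first case,
for $q\in(p,j]$, the first vertex of the path right of $q$ is in $\Gamma_q$. In the second
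case, for $q\in[i,p]$, the first road of the path carried left of $q$ starts from a vertex
right of $q$, which is therefore in $\Gamma_q$.
\end{proof}

\subsection{Cutting at a negative label}\label{sec:cut}

Let $h\ge2$ be even. An \emph{exit vertex at depth $h$} is a vertex with label $-h$ whose
strict ancestors all have larger labels. The exit vertices and their descendants are
\emph{lower} vertices, and all others are \emph{upper} vertices. A road is upper or lower
according to its carrier. The \emph{upper part} consists of the upper vertices with their
weights, together with the exit vertices as unweighted leaves. The subtrees rooted at the
exit vertices, with labels shifted by $h$, form a forest $F^h$. We index it so that its
root number $0$ is $\gamma^0_h$.

\begin{lemma}\label{lem:cut}
Suppose that the label $-h$ occurs in $F$.
\begin{itemize}
\item[(i)] The lower roads are exactly the roads of $F^h$.
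\item[(ii)] The upper roads are determined by the upper part, and their ends are upper or
exit vertices.
\item[(iii)] Under $\bP_N$, given the upper part, $F^h$ has law $\bP_{N'}$, where $N'$ is
the number of exit vertices per period ($N'=\infty$ if $N=\infty$).
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be a corner of a lower vertex. If $\ell(a)>-h$, then $s(a)$ is in the same subtree,
whose contour ends with label $-h$. If $\ell(a)\le-h$, then $s(a)$ is sought among corners
with labels below $-h$, and these are all lower. So $s(a)$ is the same in $F$ and in $F^h$.
This proves (i), except for the road carried by an exit vertex $u$ in case (M). For the
edge $e$ from $u$ to its parent, $a_e$ is the last corner of $u$, so $w(a_e)=u$. The corner
$b_e$ has the black label $-h+1$, so $w(b_e)$ is the next exit vertex. This is the road
that $u$ carries as a root of $F^h$.

An upper road joins two roots or is defined from corners of upper vertices. Such corners
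have labels above $-h$, so their successors come no later than the first corner of the next
exit vertex. This proves (ii). Item (iii) is the branching property.
\end{proof}

Thus a path cannot pass between upper and lower vertices without visiting an exit vertex.
In particular $Y_h$ is nondecreasing in $h$, and it is the least weight of a path of upper
roads from $o_0$ to an exit vertex. Let $F'$ be $F^h$, re-indexed from the leftmost exit
vertex achieving this minimum. On $\{Y_h<\infty\}$, for even $h'$,
\begin{equation}\label{sub}
Y_{h+h'}(F)\le Y_h(F)+Y_{h'}(F').
\end{equation}
Here $Y_h(F)$ is determined by the upper part, given which $F'$ has law $\bP_{N'}$.

The same construction applies to the tree $T$, at any depth $1\le k\le H$ such that the
label $-k$ is white. We call such a depth \emph{white}, and count $\partial$ as a lower
vertex. Let $N_k$ be the number of exit vertices, with $N_k=0$ if $k>H$, and let $F^k$ be
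the periodic repetition of their subtrees. The proof of Lemma \ref{lem:cut}, read
cyclically, gives the following.
\begin{itemize}
\item The roads of $F^k$ project onto the lower roads of $Q_n$ that do not end at $\partial$.
\item The exit vertices separate the upper vertices from the other lower vertices. This
remains true with dead ends, since these follow edges of $Q_n$.
\item Under $\mu$, given the upper part, $F^k$ has law $\bP_{N_k}$.
\end{itemize}
Moreover
\begin{equation}\label{mean}
\mu[N_k]=1,
\end{equation}
because each generation has mean size $1$, and the labels along a line of descent form a
recurrent walk with steps in $\{-1,0,1\}$.

\subsection{Subadditivity}

We start with a rough bound which holds for every period.

\begin{lemma}\label{lem:rough}
If the label $-h$ occurs, then $X_h<\infty$. There is $\lambda_0>0$ such that
$\bE_N[e^{\lambda_0X_h};X_h<\infty]\le e^h$ for all $1\le N\le\infty$ and all even $h$.
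\end{lemma}

\begin{proof}
Suppose that the label $-2$ occurs. Let $a_0$ be the last corner before $0$ with a negative
label, and let $a_1<\dots<a_G=0$ be the corners of $(a_0,0]$ with label $0$. Then
$\ell(a_0)=-1$ and $a_1=a_0+1$. We claim that $X_2\le2\kappa G$. In case (Q) this is clear,
since $X_2\le 2\kappa$.

In case (M), the step $a_0\to a_1$ gives a road from $v(a_1)$ to $v(s(a_0))=\gamma^0_2$.
There is also a road from $v(a_i)$ to $v(a_{i+1})$ for $1\le i<G$. Indeed, if
$a_{i+1}=a_i+1$, these vertices are consecutive roots or the ends of a tree edge with two
white labels. Otherwise the step $a_i\to a_i+1$ increases the label and
$s(a_i+1)=a_{i+1}$. This proves the claim.

Read the contours of $\tau_{-1},\tau_{-2},\dots$ backwards. We meet $a_0$ within one period,
so (T1) gives $\bP_N(G>t+1,\text{ the label $-2$ occurs})\le(5/6)^t$ for all integers
$t\geq 0$. Hence there is $\lambda_0>0$ such that
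$\bE_N[e^{2\kappa\lambda_0G};\text{ the label $-2$ occurs}]\le e^2$ for all $N$.

Each subtree at depth $2$ is followed by a corner with label $-1$, so $G$ is determined by
the upper part at depth $2$. Since $X_{h+2}(F)\le2\kappa G+X_h(F^2)$, the lemma follows by
induction from Lemma \ref{lem:cut}(iii).
\end{proof}

The constant of Theorem \ref{main} is
\[
c=\inf_{h\ge2\text{ even}}\frac{\bE_\infty[Y_h]}h\in[\tfrac12,\infty).
\]

\begin{proposition}\label{prop:up}
For every $\ve>0$ there are an even $h\ge2$ and $\lambda>0$ such that, for all $j\ge0$ and
all finite $N$,
\[
\bE_N\big[e^{\lambda(Y_{jh}-(c+\ve)jh)};\,Y_{jh}<\infty\big]\le1 .
\]
\end{proposition}

\begin{proof}
By \eqref{sub} and induction, it suffices to treat $j=1$. Choose $h$ with
$\bE_\infty[Y_h]<(c+\ve)h$, and set
$\varphi_N(\lambda)=\bE_N[e^{\lambda(Y_h-(c+\ve)h)};Y_h<\infty]$. We have
$\varphi_\infty(0)=1$ and $\varphi_\infty'(0)<0$, so $\varphi_\infty(\lambda_1)<1$ for some
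$\lambda_1\in(0,\lambda_0)$.

Couple $\bP_N$ with $\bP_\infty$ by using the same trees on $(-N/2,N/2]$. An optimal path
for $Y_h$ in the non-periodic forest is internal to this interval for large $N$.
Lemma \ref{lem:rough} provides uniform integrability, so
$\limsup_N\varphi_N(\lambda_1)\le\varphi_\infty(\lambda_1)<1$. By convexity, there is $N_0$
such that $\varphi_N\le1$ on $[0,\lambda_1]$ for all $N\ge N_0$.

For each of the finitely many $N<N_0$, we have $\varphi_N(0)<1$, since all the trees may be
reduced to their roots. So $\varphi_N(\lambda)\le1$ for all $N$ when $\lambda$ is small.
\end{proof}

\begin{proposition}\label{prop:low}
For all $\ve,K>0$, as $h\to\infty$ through even values,
\[
\bP_\infty\Big(\min_{0\le p\le Kh^2}Y^p_h\le(c-\ve)h\Big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Fix an even $h_0\ge2$. By \eqref{sub}, $Y_h$ is at most a sum of $\lceil h/h_0\rceil$
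independent copies of $Y_{h_0}$. The law of large numbers gives
$\limsup_h\bE_\infty(Y_h/h-c)^+\le\bE_\infty[Y_{h_0}]/h_0-c$, which is arbitrarily small.
As $\bE_\infty[Y_h/h-c]\ge0$, it follows that $Y_h/h\to c$ in $L^1$.

Let $r$ be the largest even integer at most $\lambda_0\ve h/8$. Fix $\zeta\in(0,1)$, put
$g=\lceil\zeta h^2\rceil$, and cover $[0,Kh^2]$ by the intervals $[ig,(i+1)g)$,
$0\le i\le K/\zeta$. With probability tending to $1$, both of the following hold.
\begin{itemize}
\item $Y^q_h>(c-\ve/2)h$ at each of the boundedly many endpoints $q$ of these intervals.
\item $X^p_r\le2r/\lambda_0\le\ve h/4$ for every $p$ in the closed intervals. Indeed, by
Lemma \ref{lem:rough}, each of these $O(h^2)$ bounds fails with probability at most $e^{-r}$.
\end{itemize}
By (T3), the probability that some interval contains two trees reaching the label $-r$ is
at most $(K/\zeta+1)(2g/r^2)^2$. Its limit as $h\to\infty$ is $O(\zeta)$. If no interval
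does, then every $p$ satisfies $\gamma^p_r=\gamma^q_r$ for one of the two endpoints $q$ of
its interval. Hence $Y^p_h\ge Y^q_h-X^p_r-X^q_r>(c-\ve)h$. Let $\zeta\to0$ to conclude.
\end{proof}

\section{Main results for finite maps}\label{sec:finite}

The estimates on $T$ in this section hold for either choice of the white parity.

\subsection{A uniform upper bound}

\begin{proposition}\label{prop:upper}
For every $\ve>0$ there is $A$ such that, with probability tending to $1$,
\[
\delta(x,y)\le(c+\ve)\,d(x,y)+A\log n\qquad\text{for all }x,y\in V(Q_n).
\]
\end{proposition}

\begin{proof}
The degree of $\partial$ is the number of corners with label $-H$. If it exceeds an integer
$t$, then for some $j\le n$ there are more than $t$ corners with label $-j$, and the contour
steps down after none of the first $t$. By (T1) and \eqref{cond},
$\PP(\deg\partial>t)\le Cn^{5/2}(5/6)^t$. Since $\partial$ is a uniform vertex,
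$\Delta\le C\log n$ with probability tending to $1$.

Take $h$ and $\lambda$ from Proposition \ref{prop:up}, put $t=5\lambda^{-1}\log n$, and let
$k\in\{1,2\}$ be such that the label $-k$ is white. By Markov's inequality and \eqref{cond},
\[
\PP\big(H\ge k\text{ and }(c+\ve)jh+t\le Y_{jh}(F^k)<\infty\text{ for some }j\le n\big)
\le Cn^{5/2}e^{-\lambda t}=Cn^{-5/2}.
\]
Suppose that this event fails and that $H\ge k$. Take $j=\lfloor(H-k)/h\rfloor$. The optimal
path for $Y_{jh}(F^k)$ projects to a path that starts within $d$-distance $2$ of $\rho$ and
ends within $d$-distance $h$ of $\partial$. By \eqref{crude},
\[
\delta(\rho,\partial)\le(c+\ve)\,d(\rho,\partial)+t+\kappa\Delta(h+2).
\]
This also holds if $H<k$, since then $d(\rho,\partial)\le2$. By \eqref{reroot}, the same
inequality holds for all pairs of vertices with probability $1-O(n^{-1/2})$.
\end{proof}

\subsection{Distance through a thin annulus}

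Given an even $h$ and a white depth $k$, let $L_k=\min_pY^p_h(F^k)$. This is the least cost
of crossing from depth $k$ to depth $k+h$.

\begin{proposition}\label{prop:annulus}
Let $\ve\in(0,\frac12)$. For every small enough $\eta>0$, if $h=2\lceil\eta n^{1/4}\rceil$
and $n$ is large, then for all white depths $k\ge\ve n^{1/4}$,
\[
\PP\big(H\ge k+\ve n^{1/4},\ L_k\le(c-\ve)h\big)\le4\ve .
\]
\end{proposition}

\begin{proof}
Put $m=\lceil\beta\sqrt n\rceil$. We choose constants $\alpha_1,\beta,\alpha,\eta$ in this
order.

\smallskip\noindent\emph{Step 1: there are many exit vertices.}
Let $\alpha_1$ be given by Lemma \ref{lem:bm}(ii). Outside an event of probability $\ve$, the
condition $H\ge k+\ve n^{1/4}$ forces one of the subtrees at depth $k$ to have a contour
longer than $\alpha_1n$. The total number $S$ of edges in these subtrees is then at least
$\alpha_1n/2$. Given the upper part, the condition $|T|=n$ prescribes the value of $S$. So
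\eqref{cond}, (T2) and (T3) give
\[
\PP(N_k<10m,\ S\ge\alpha_1n/2)
\le Cn^{3/2}\,\frac{m}{(\alpha_1n)^{3/2}}\,\mu(N_k\ge1)
\le\frac{C\beta}{\alpha_1^{3/2}\ve^2}.
\]
Choose $\beta$ so that this is at most $\ve$.

\smallskip\noindent\emph{Step 2: no window is bad.}
In a forest, define \emph{blocks} $B_i=[im,(i+1)m)$ and \emph{windows}
$W_i=B_{i-4}\cup\dots\cup B_{i+4}$. Call $W_i$ \emph{bad} if
\begin{itemize}
\item[(a)] the trees of one of its blocks have fewer than $\alpha n$ edges in total, or
\item[(b)] a path of roads internal to $W_i$, of weight at most $(c-\ve)h$, joins some $o_p$
with $p\in B_i$ to a vertex with label $-h$.
\end{itemize}
This depends only on the $9m$ trees of the window. Let $\pi_n=\bP_\infty(W_0\text{ is bad})$.
By (T2) for (a) and Proposition \ref{prop:low} for (b), we have
$\limsup_n\pi_n\le C\alpha\beta^{-2}$ for every fixed $\eta$.

Now work under $\mu$, given an upper part with $N_k\ge10m$. A window of $F^k$ consists of
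$9m$ independent trees, and leaves out at least $m$ trees of a period. Given everything but
$m$ of the omitted trees, the event $|T|=n$ has probability at most $Cm^{-2}$, by (T2). Hence
\[
\mu(W_i\text{ is bad},\ |T|=n\mid\text{upper part})\le Cm^{-2}\pi_n .
\]
There are at most $2N_k/m$ indices $i$ with $0\le i<N_k/m$. By \eqref{cond} and \eqref{mean},
\[
\PP(N_k\ge10m\text{ and one of these windows is bad})
\le Cn^{3/2}m^{-3}\pi_n\le C\beta^{-3}\pi_n .
\]
Choose $\alpha$ so that, for every fixed $\eta$, this is at most $\ve$ when $n$ is large.

\smallskip\noindent\emph{Step 3: a fast path cannot leave its window.}
Suppose that $N_k\ge10m$, that none of these windows is bad, and that $L_k\le(c-\ve)h$. Take
a path of $F^k$ achieving $L_k$, started from $o_p$ with $0\le p<N_k$, and let $p\in B_i$.
It has at most $ch$ roads, and its labels are at least $-h$. By (b), it uses a road not
internal to $W_i$. By Lemma \ref{lem:barrier}, it meets $\Gamma_q$ for the first index $q$ of
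each of four consecutive blocks of $W_i$. Each meeting point is some $\gamma^q_j$ with
$j\le h$.

Project to $Q_n$. The ends of a road are within $d$-distance $2$, so the four vertices $o_q$
are within $d$-distance $(2c+1)h$ of $o_p$. On the other hand, their first corners cut the
contour of $T$ into four arcs. Each arc contains a whole block, and so has length at least
$\alpha n$ by (a). By Lemma \ref{lem:bm}(iii), this has probability at most $\ve$ if $\eta$
is small.

\smallskip
We have excluded four events, each of probability at most $\ve$, uniformly in $k$.
\end{proof}

\subsection{Distance between the root and a uniform point}

\begin{proposition}\label{prop:lower}
We have $n^{-1/4}\big(c\,d(\rho,\partial)-\delta(\rho,\partial)\big)^+\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $K>0$ and $\ve\in(0,\frac12)$. Take $\eta<\ve/2$ and $h$ as in
Proposition \ref{prop:annulus}, so that $h\le\ve n^{1/4}$ for large $n$. Let $k_0$ be the
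least integer $k\ge\ve n^{1/4}$ such that the label $-k$ is white, and set
\[
\mathcal K=\{k_0,k_0+h,k_0+2h,\dots\}\cap[0,H-\ve n^{1/4}].
\]
Consider a $\delta$-shortest path from $\rho$ to $\partial$. By Section \ref{sec:cut}, it
visits an exit vertex at each white depth $k$, and the first such times $\sigma_k$ increase
with $k$. For $k\in\mathcal K$, keep the piece of the path that ends at time $\sigma_{k+h}$
and starts at the last earlier visit to an exit vertex at depth $k$. This piece avoids
$\partial$. It has no dead end, being a shortest path between white vertices. It uses only
roads that are lower at depth $k$, so it lifts to $F^k$ and has weight at least $L_k$. The
pieces do not overlap. Therefore
\[
\delta(\rho,\partial)\ge\sum_{k\in\mathcal K}L_k\ge(c-\ve)h\,(\#\mathcal K-J),
\qquad J=\#\{k\in\mathcal K:L_k\le(c-\ve)h\}.
\]
We have $h\,\#\mathcal K\ge H-2\ve n^{1/4}-2$ and $d(\rho,\partial)=H+1$, so
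\[
c\,d(\rho,\partial)-\delta(\rho,\partial)\le\ve H+2c\ve n^{1/4}+3c+chJ .
\]
On $\{H\le Kn^{1/4}\}$, at most $Kn^{1/4}/h$ depths can belong to $\mathcal K$.
Proposition \ref{prop:annulus} thus gives $\EE[hJ;H\le Kn^{1/4}]\le4\ve Kn^{1/4}$, whence
\[
\limsup_{n\to\infty}n^{-1/4}\,
\EE\big[(c\,d(\rho,\partial)-\delta(\rho,\partial))^+;\,H\le Kn^{1/4}\big]
\le\ve(K+2c+4cK).
\]
Let $\ve\to0$, and then $K\to\infty$ using Lemma \ref{lem:bm}(i).
\end{proof}

\subsection{Distances between two arbitrary points}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound on $\delta-cd$ follows from Proposition \ref{prop:upper} and
Lemma \ref{lem:bm}(i). For the lower bound, fix $\ve>0$ and call a pair $(x,y)$ \emph{fast}
if $\delta(x,y)<c\,d(x,y)-\ve n^{1/4}$. By Proposition \ref{prop:lower} and \eqref{reroot},
the expected number of fast pairs is $o(n^2)$.

A stretch of $j$ contour steps visits at least $j/2+1$ vertices. So
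Lemma \ref{lem:bm}(ii) gives $\alpha>0$ such that, with probability at least $1-\ve$, every
$d$-ball of radius $\ve n^{1/4}+1$ contains at least $\alpha n/2$ vertices. Hence, with
probability at least $1-\ve-o(1)$, for all $x,y$ there is a pair $(x',y')$ which is not fast
and satisfies $d(x,x'),d(y,y')\le\ve n^{1/4}+1$. Bounding $\delta(x,x')$ and $\delta(y,y')$
by Proposition \ref{prop:upper}, with slope $c+1$, we get
\[
\delta(x,y)\ge c\,d(x,y)-(4c+3)\ve n^{1/4}-O(\log n)
\]
simultaneously for all $x,y$. As $\ve$ is arbitrary, the theorem follows.
\end{proof}

\section{Tutte's bijection and the infinite maps}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Case (Q) of Theorem \ref{main} is the first half of Theorem \ref{th1}. In case (M),
condition on the root vertex being white. This event has probability $1/2$ and is
independent of $Q_n$. On it, $\delta$ restricts to $\dfpp^{M_n}$ on the white vertices. So
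there is $\bc'>0$ such that
\begin{equation}\label{mixed}
n^{-1/4}\max_{x,y\in V(M_n)}\big|\dfpp^{M_n}(x,y)-\bc'\dgr^{Q_n}(x,y)\big|\longrightarrow0
\quad\text{in probability.}
\end{equation}
Let $c_1$ be the value of $\bc'$ when all weights equal $1$. Every black vertex has a white
neighbor, so \eqref{mixed} gives
$\operatorname{diam}(M_n)=c_1\operatorname{diam}(Q_n)+o(n^{1/4})$ in probability. By the
scaling limits recalled in the introduction, both diameters, multiplied by $(9/8n)^{1/4}$,
converge in distribution to the diameter of the Brownian map. The latter is positive and
finite, so $c_1=1$. This is Theorem \ref{th2}. Together with \eqref{mixed}, it gives the
second half of Theorem \ref{th1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The ball of radius $R$ in a quadrangulation is the union of the faces having a vertex at
distance less than $R$ from the root vertex. By \cite[Proposition 9]{CLG14}, for every
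$\ve>0$ there is $\alpha>0$ such that, for large $n$, one can couple $Q_n$ and $Q_\infty$ so
that their balls of radius $\alpha n^{1/4}$ agree with probability at least $1-\ve$.

In either of the two maps, vertices within graph distance $r$ of the root are joined by a
path of weight at most $2\kappa r$. An edge of the general map spans distance at most $2$ in
the quadrangulation. So all shortest paths relevant to Theorem \ref{th3} stay within
distance $6\kappa r$ of the root in the quadrangulation, and the three maxima are functions
of the ball of radius $8\kappa r$ and of the weights in it. The same holds for their
analogs in $Q_n$ and $M_n$.

Take $n=\lceil(8\kappa r/\alpha)^4\rceil$ and use the same weights in the common ball. With
probability at least $1-\ve$, the three maxima are bounded by those of Theorems \ref{th1}
and \ref{th2}. These are $o(n^{1/4})=o(r)$ in probability, and $\ve$ is arbitrary.
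\end{proof}

\end{document}
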